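\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Weighted estimates on the Hartogs triangle]{A short proof of the weighted estimates for the Bergman projection on the Hartogs triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Huo and Wick on the weighted norm of the Bergman projection on the Hartogs triangle. The upper bound factors into two estimates on the disc, which follow from Jensen's inequality and one elementary maximal inequality. The lower bound follows by multiplying the kernel by its reciprocal, which is a polynomial after a change of variables. The implicit constants do not depend on $p$, and the exponent in the lower bound improves from $1/(2p)$ to the optimal $1/p$.

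\medskip

\noindent
{\bf AMS Classification Numbers}: 32A25, 32A36, 42B20, 42B25
\end{abstract}

\maketitle

\section{Introduction}

Let $K_\Omega$ be the Bergman kernel of a bounded domain $\Omega\subseteq\mathbb C^n$, and let $dV$ be Lebesgue measure. The Bergman projection and its positive counterpart are
\[
P_\Omega f(z)=\int_\Omega K_\Omega(z;\bar w)f(w)\,dV(w),\qquad
P^+_\Omega f(z)=\int_\Omega |K_\Omega(z;\bar w)|f(w)\,dV(w).
\]
We study their norms on $L^p(\Omega,\mu)=L^p(\Omega,\mu\,dV)$, where $1<p<\infty$ and $\mu$ is a \emph{weight}, that is, a measurable function which is positive and finite almost everywhere. The norm of $P_\Omega$ is computed on the dense subspace $L^2(\Omega)\cap L^p(\Omega,\mu)$, and it may be infinite. We put
\[
p'=\frac p{p-1},\qquad \kappa=\max\Big\{1,\frac1{p-1}\Big\}.
\]
We write $|E|$ for the Lebesgue measure of $E$, and $\mu(E)=\int_E\mu\,dV$. The average of $f$ over $E$ with respect to a measure $m$ is $\av f_E^{m}$, and we omit the superscript for $dV$. The notation $X\lesssim Y$ means $X\le CY$ with an \emph{absolute} constant $C$, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

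On the unit disc $\D$, boundedness is governed by the Carleson tents
\[
T_0=\D,\qquad T_a=\big\{w\in\D:\big|w-a/|a|\big|<1-|a|\big\}\quad(0<|a|<1).
\]

\begin{thm}[Bekoll\'e--Bonami \cite{BB,Bek}]
For a locally integrable weight $\omega$, each of $P_\D$ and $P_\D^+$ is bounded on $L^p(\D,\omega)$ exactly when $\sup_{a\in\D}\av\omega_{T_a}\av{\omega^{1-p'}}_{T_a}^{p-1}<\infty$.
\end{thm}

Pott and Reguera \cite{PR} showed, on the half plane, that the norm grows at most like the $\kappa$th power of this supremum. They used shifted dyadic grids and extrapolation. Rahm, Tchoundja and Wick \cite{RTW} treated the ball, and Sehba \cite{Sehba} gave a proof without extrapolation which extends to product domains. None of these results is used below.

On the Hartogs triangle $\HH=\{z\in\mathbb C^2:|z_1|<|z_2|<1\}$, Chakrabarti and Zeytuncu \cite{CZ} found that the unweighted projection is bounded only for $4/3<p<4$. Huo and Wick \cite{HW} obtained a quantitative weighted theorem, and our purpose is to give a simpler proof of it.

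We first recall their constants. For a weight $\mu$ on $\HH$, put $\nu=|w_2|^{-p'}\mu^{1-p'}$ and $du=|w_2|^{-2}dV$. For $a,b\in\D$, let $T'_{a,b}=\{w\in\HH:(w_1/w_2,w_2)\in T_a\times T_b\}$ and
\[
\Lambda(a,b)=\av{|w_2|^{2-p}\mu}^{du}_{T'_{a,b}}\Big(\av{|w_2|^2\nu}^{du}_{T'_{a,b}}\Big)^{p-1}.
\]
Then
\[
[\mu,\nu]_p=\sup_{a,b\in\D}\Lambda(a,b),\qquad
[\mu,\nu]^{0,0}_p=\Lambda(0,0),\qquad
[\mu,\nu]^{1,1}_p=\sup_{|a|,|b|>1/2}\Lambda(a,b).
\]
For a weight $\omega$ on $\D$ with dual weight $\sigma=\omega^{1-p'}$, put
\[
A(\omega)=\av\omega_\D\av\sigma_\D^{p-1},\qquad
B(\omega)=\sup_{|a|>1/2}\av\omega_{T_a}\av\sigma_{T_a}^{p-1}.
\]
When
\begin{equation}\label{e:product}
\mu(z_1,z_2)=\mu_1(z_1/z_2)\mu_2(z_2),
\end{equation}
set $\omega_1(z)=\mu_1(z)$ and $\omega_2(z)=|z|^{2-p}\mu_2(z)$. Their dual weights are the functions denoted by $\nu_1$ and $|w_2|^2\nu_2$ in \cite{HW}, so the two remaining constants of that paper are
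\[
[\mu,\nu]^{1,0}_p=B(\omega_1)^\kappa A(\omega_2)^{1/p},\qquad
[\mu,\nu]^{0,1}_p=A(\omega_1)^{1/p}B(\omega_2)^\kappa .
\]

\begin{thm}\label{t:main}
Let $1<p<\infty$ and let $\mu$ be a weight on $\HH$ of the form \eqref{e:product}. Then $P_\HH$ is bounded on $L^p(\HH,\mu)$ if and only if $[\mu,\nu]_p<\infty$. Moreover,
\begin{equation}\label{e:lower}
[\mu,\nu]_p^{\frac1{2p}}\le[\mu,\nu]_p^{\frac1p}\le 256\,\|P_\HH\|_{L^p(\HH,\mu)}
\end{equation}
and
\begin{equation}\label{e:upper}
\begin{split}
\|P_\HH\|_{L^p(\HH,\mu)}\le\|P^+_\HH\|_{L^p(\HH,\mu)}
\lesssim{}&\big([\mu,\nu]^{0,0}_p\big)^{\frac1p}+pp'\big([\mu,\nu]^{1,0}_p+[\mu,\nu]^{0,1}_p\big)\\
&+(pp')^2\big([\mu,\nu]^{1,1}_p\big)^{\kappa}.
\end{split}
\end{equation}
The lower bound \eqref{e:lower} holds for every weight on $\HH$.
\end{thm}

\begin{rmk}
With the exponent $1/(2p)$ in the lower bound, this is \cite[Theorem 1.2]{HW}. Section 5 of that paper asks for the sharp lower bound. We show in Section \ref{s:sharp} that $1/p$ is the best exponent.
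\end{rmk}

\begin{rmk}
The factors $pp'$ carry information only if the implicit constant is independent of $p$, and we prove the theorem in this sense. The usual dyadic argument gives less, because it replaces a tent by a fixed fraction of itself inside a $(p-1)$st power. For example, the constant in \cite[Theorem 3.1]{Moen} is $pp'2^{\max\{p-1,p'-1\}}$.
\end{rmk}

The proof has three steps. First, we move to the bidisc and observe that the right side of \eqref{e:upper} is exactly a product of two one-variable expressions. No two-parameter analysis is therefore needed. The change of variables is standard, and the use of Fubini's theorem for product weights is noted in \cite[Section 5]{HW}.

Second, we prove the upper bound on the disc. Its outline, which bounds a positive bilinear form by two weighted maximal functions, is due to Cruz-Uribe, Martell and P\'erez \cite{CMP} and Moen \cite{Moen}, and is also that of \cite{PR,RTW,HW}. We carry it out directly on one family of Carleson tents. This removes the trees, the shifted grids, the comparison of dyadic tents with Carleson tents, and the sparse subsets. Our maximal function integrates over a smaller set than the one it normalizes by, an idea of Nazarov, Treil and Volberg \cite{NTV}. Jensen's inequality takes the place of sparseness, in the spirit of the logarithmic maximal function in \cite{HP}.

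Third, we prove the lower bound. The argument of \cite{HW}, following \cite{Bek}, controls the argument of the kernel on pairs of separated tents and distinguishes several cases according to their sizes. We use a single algebraic identity, valid on every product of tents. Expanding the reciprocal of a kernel is Janson's device for commutators \cite{Janson}. For the Bergman kernel, the closest precedent is the formula of Stroethoff and Zheng \cite{SZ} which writes a rank one operator in terms of Toeplitz products. On the disc with $p=2$ we claim no novelty for the exponent $1/2$; see Aleman and Constantin \cite{AC}, who treat operator weights.

Section 2 contains the change of variables and two lemmas on tents. Theorem \ref{t:main} is proved in Section 3. Examples follow in Section 4, and Section 5 collects some remarks.

\section{Preliminaries}

The map $\Phi(z_1,z_2)=(z_1z_2,z_2)$ takes $\D\times(\D\setminus\{0\})$ biholomorphically onto $\HH$, with complex Jacobian $z_2$. Removing $\{z_2=0\}$ does not change the Bergman space of $\D^2$. The transformation law for Bergman kernels (see \cite{Krantz}) thus gives
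\begin{equation}\label{e:kernel}
K_\HH\big(\Phi(z);\overline{\Phi(w)}\big)=\frac{K_{\D^2}(z;\bar w)}{z_2\bar w_2},\qquad
K_{\D^2}(z;\bar w)=\prod_{j=1}^2\frac1{\pi(1-z_j\bar w_j)^2}.
\end{equation}

\begin{lem}\label{l:transfer}
Given a weight $\mu$ on $\HH$, let $\omega=|z_2|^{2-p}\mu\circ\Phi$ and $\sigma=\omega^{1-p'}$. Then
\[
\|P_\HH\|_{L^p(\HH,\mu)}=\|P_{\D^2}\|_{L^p(\D^2,\omega)},\qquad
\|P^+_\HH\|_{L^p(\HH,\mu)}=\|P^+_{\D^2}\|_{L^p(\D^2,\omega)},
\]
and $\Lambda(a,b)=\av\omega_{T_a\times T_b}\av\sigma_{T_a\times T_b}^{p-1}$.
\end{lem}

\begin{proof}
The real Jacobian of $\Phi$ is $|z_2|^2$. Hence $Uf=z_2\cdot(f\circ\Phi)$ is an isometry of $L^p(\HH,\mu)$ onto $L^p(\D^2,\omega)$, and of $L^2(\HH)$ onto $L^2(\D^2)$. By \eqref{e:kernel}, $UP_\HH=P_{\D^2}U$. For $P^+$, use $|z_2|$ in place of $z_2$. Finally, $\Phi$ pulls $du$ back to $dV$, and $\sigma=|z_2|^2\nu\circ\Phi$ because $(2-p)(1-p')=2-p'$.
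\end{proof}

For $|\xi|=1$ and $0<r\le2$, let $T(\xi,r)=\{z\in\D:|z-\xi|<r\}$. Every Carleson tent has this form, including $T_0=T(1,2)$. Since $T(\xi,r)$ contains the disc with center $(1-r/2)\xi$ and radius $r/2$,
\begin{equation}\label{e:area}
\pi r^2/4\le|T(\xi,r)|\le\pi r^2 .
\end{equation}
We work with the family
\[
\TT=\big\{T(\xi,2^{-k}):\ k\ge2,\ \ \xi^{2^{k+5}}=1\big\}.
\]
Each member is a tent $T_a$ with $|a|>1/2$. For $T=T(\xi,r)\in\TT$, write $r_T=r$ and call $S_T=T(\xi,r/3)$ the \emph{core} of $T$. The centers of the tents of radius $r$ are spaced at angle $\pi r/16$. Therefore every point of the circle lies within $r/10$ of one of these centers, and every point of $\D$ lies in at most $N$ tents of radius $r$, where $N$ is an absolute constant.

\begin{lem}\label{l:kernel}
For all $z,w\in\D$,
\[
\frac1{|1-z\bar w|^2}\lesssim1+\sum_{T\in\TT}\frac{1_{S_T}(z)1_{S_T}(w)}{|T|}.
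\]
\end{lem}

\begin{proof}
We may assume that $d=|1-z\bar w|\le1/40$. With $\eta=z/|z|$, we have $|z-\eta|=1-|z|\le d$ and $|w-\eta|=|1-\eta\bar w|\le2d$. Choose $T=T(\xi,r)\in\TT$ with $10d\le r<20d$ and $|\xi-\eta|<r/10$. Then $z$ and $w$ are within $3r/10$ of $\xi$, so both lie in $S_T$. Also $|T|\lesssim d^2$.
\end{proof}

For an integrable weight $\omega$ on $\D$, define
\[
M_\omega f(z)=\sup_{T\in\TT}\frac{1_T(z)}{\omega(T)}\int_{S_T}|f|\,\omega\,dV.
\]

\begin{lem}\label{l:max}
For $1<q<\infty$, we have $\|M_\omega f\|_{L^q(\omega)}\lesssim q'\|f\|_{L^q(\omega)}$.
\end{lem}

\begin{proof}
If the cores of $T(\xi,r)$ and $T(\eta,s)$ meet and $s\le r/2$, then $|\xi-\eta|+s<r/3+4s/3\le r$. Thus $T(\eta,s)\subseteq T(\xi,r)$.

Given $\lambda>0$, consider the tents $T\in\TT$ with $\int_{S_T}|f|\omega\,dV>\lambda\omega(T)$. Let $\mathcal F$ consist of those not contained in another such tent of larger radius. The union of $\mathcal F$ is $\{M_\omega f>\lambda\}$. By the first paragraph, members of $\mathcal F$ with different radii have disjoint cores, so $\sum_{T\in\mathcal F}1_{S_T}\le N$. Hence
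\[
\omega(\{M_\omega f>\lambda\})\le\sum_{T\in\mathcal F}\omega(T)\le\frac N\lambda\int_\D|f|\,\omega\,dV.
\]
Since $M_\omega$ is a sublinear contraction on $L^\infty$, it follows that
\[
\omega(\{M_\omega f>\lambda\})\le\frac{2N}\lambda\int_{\{|f|>\lambda/2\}}|f|\,\omega\,dV.
\]
Integration against $q\lambda^{q-1}d\lambda$ gives $\|M_\omega f\|^q_{L^q(\omega)}\le2^qNq'\|f\|^q_{L^q(\omega)}$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

\subsection{Proof for the upper bound}
We begin on the disc.

\begin{prop}\label{p:disc}
For every weight $\omega$ on $\D$,
\[
\|P_\D^+\|_{L^p(\D,\omega)}\lesssim A(\omega)^{1/p}+pp'B(\omega)^\kappa.
\]
\end{prop}

\begin{proof}
We may assume that $A=A(\omega)$ and $B=B(\omega)$ are finite. Then $\omega$ and $\sigma=\omega^{1-p'}$ are integrable. Put $v=\sigma^{1/p}\omega^{1/p'}$ and $\delta(z)=1-|z|$, and fix $T\in\TT$.

If $p\ge2$, then $v=\sigma^{2-p}$ and $t\mapsto t^{1-p/2}$ is convex on $(0,\infty)$. Jensen's inequality gives
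\[
\av\omega_T\av\sigma_T\le B\av\sigma_T^{2-p}\le B\av{v^{1/2}}_T^2 .
\]
If $p<2$, exchange $(\omega,p)$ with $(\sigma,p')$. This leaves $v$ unchanged and replaces $B$ by $B^{1/(p-1)}$. In both cases, by the Cauchy--Schwarz inequality,
\[
\av\omega_T\av\sigma_T\le B^\kappa\av{v^{1/2}}_T^2\le B^\kappa\av{v\delta^{1/2}}_T\av{\delta^{-1/2}}_T .
\]
The tent $T$ lies in a sector of angle $4r_T$, and $\delta<r_T$ on $T$. So $\av{\delta^{-1/2}}_T\lesssim r_T^{-1/2}$ by polar coordinates, and we obtain
\begin{equation}\label{e:key}
\frac{\omega(T)\sigma(T)}{|T|}\lesssim B^\kappa\int_T v\,\Big(\frac\delta{r_T}\Big)^{1/2}dV.
\end{equation}
The last factor is summable over $\TT$: for every $z\in\D$,
\begin{equation}\label{e:sum}
\sum_{T\ni z}\Big(\frac{\delta(z)}{r_T}\Big)^{1/2}\le N\sum_{k:\,2^{-k}>\delta(z)}\big(2^k\delta(z)\big)^{1/2}\lesssim1 .
\end{equation}

The map $f\mapsto f\sigma$ is an isometry of $L^p(\sigma)$ onto $L^p(\omega)$. It therefore suffices to bound $\int P_\D^+(f\sigma)\,g\omega\,dV$ for $f,g\ge0$ with $\|f\|_{L^p(\sigma)}=\|g\|_{L^{p'}(\omega)}=1$. By Lemma \ref{l:kernel},
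\[
\int_\D P_\D^+(f\sigma)\,g\omega\,dV\lesssim\int_\D f\sigma\,dV\int_\D g\omega\,dV+\sum_{T\in\TT}\frac1{|T|}\int_{S_T}f\sigma\,dV\int_{S_T}g\omega\,dV.
\]
By H\"older's inequality, the first term is at most $\sigma(\D)^{1/p'}\omega(\D)^{1/p}=\pi A^{1/p}$. For the sum, use in turn the definition of the maximal functions, \eqref{e:key} with \eqref{e:sum}, H\"older's inequality, and Lemma \ref{l:max}. The sum is at most
\begin{align*}
\sum_{T\in\TT}\frac{\omega(T)\sigma(T)}{|T|}\,\inf_T\big(M_\sigma f\cdot M_\omega g\big)
&\lesssim B^\kappa\int_\D M_\sigma f\cdot M_\omega g\cdot\sigma^{1/p}\omega^{1/p'}\,dV\\
&\le B^\kappa\|M_\sigma f\|_{L^p(\sigma)}\|M_\omega g\|_{L^{p'}(\omega)}\lesssim pp'B^\kappa.\qedhere
\end{align*}
\end{proof}

Now let $\mu$ have the form \eqref{e:product}. The weight of Lemma \ref{l:transfer} is $\omega_1(z_1)\omega_2(z_2)$, so
\[
[\mu,\nu]^{0,0}_p=A(\omega_1)A(\omega_2),\qquad[\mu,\nu]^{1,1}_p=B(\omega_1)B(\omega_2).
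\]
The operator $P^+_{\D^2}$ applies $P^+_\D$ in each variable. Lemma \ref{l:transfer}, Tonelli's theorem and Proposition \ref{p:disc} give
\begin{equation}\label{e:factor}
\|P_\HH^+\|_{L^p(\HH,\mu)}\le\prod_{j=1}^2\|P_\D^+\|_{L^p(\D,\omega_j)}\lesssim\prod_{j=1}^2\Big(A(\omega_j)^{1/p}+pp'B(\omega_j)^\kappa\Big).
\end{equation}
When multiplied out, the last product is precisely the right side of \eqref{e:upper}. Since $|P_\HH f|\le P^+_\HH|f|$, this proves \eqref{e:upper}.

By H\"older's inequality, $\av{\omega_j}_{T_a}\av{\omega_j^{1-p'}}_{T_a}^{p-1}\ge1$ for every $a$. Hence $A(\omega_j)$ and $B(\omega_j)$ are at most $[\mu,\nu]_p$. So $P_\HH$ and $P_\HH^+$ are bounded whenever $[\mu,\nu]_p<\infty$.

\subsection{Proof for the lower bound}\label{s:lower}
Let $\mu$ be any weight for which $\|P\|:=\|P_\HH\|_{L^p(\HH,\mu)}$ is finite, and take $\omega,\sigma$ from Lemma \ref{l:transfer}. Fix $R=T(\xi_1,r_1)\times T(\xi_2,r_2)$. For $z,w\in R$, the identity
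\[
1-z_j\bar w_j=\bar\xi_j(\xi_j-z_j)+z_j(\bar\xi_j-\bar w_j)
\]
writes $1-z_j\bar w_j$ as a sum of two terms. Each is a function of $z$ times a function of $w$, and is bounded by $r_j$. Multiplying out and using \eqref{e:area}, we get
\[
\frac1{K_{\D^2}(z;\bar w)}=\sum_{i=1}^{16}\alpha_i(z)\beta_i(w),\qquad
\sup_R|\alpha_i|\,\sup_R|\beta_i|\le\pi^2r_1^2r_2^2\le16|R|.
\]
Consequently, every bounded $f\ge0$ that vanishes off $R$ satisfies
\[
\int_Rf\,dV=\sum_{i=1}^{16}\alpha_i(z)\,P_{\D^2}(\beta_if)(z),\qquad z\in R.
\]
Taking norms in $L^p(R,\omega)$ gives
\[
\omega(R)^{1/p}\int_Rf\,dV\le256\,|R|\,\|P\|\,\|f\|_{L^p(\omega)}.
\]
Choose $f=1_R\min\{\sigma,n\}$. Then $f^{p-1}\omega\le1$, so $\|f\|^p_{L^p(\omega)}\le\int_Rf\,dV$, and this integral is positive and finite. Dividing and letting $n\to\infty$, we find
\[
\av\omega_R^{1/p}\av\sigma_R^{1/p'}\le256\,\|P\|.
\]
By Lemma \ref{l:transfer}, this yields $[\mu,\nu]_p^{1/p}\le256\|P\|$. The first inequality in \eqref{e:lower} holds because $[\mu,\nu]_p\ge1$, by H\"older's inequality. Theorem \ref{t:main} is proved.\qed

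\section{Examples}

An example showing that the upper bound is sharp is given in \cite[Section 4.1]{HW}. In the two examples below it is the lower bound that is attained.

\subsection{A sharp example for the lower bound}\label{s:sharp}
Fix $p$. For $0<s<1$, let $\mu(z)=|z_1/z_2|^{s-2}|z_2|^{p-2}$, so that $\omega_1=|z|^{s-2}$ and $\omega_2=1$. We have $\av{\omega_1}_\D=2/s$ and $|z|^{2/(p-1)}\le\omega_1^{1-p'}\le1$. Since $\av{|z|^{2/(p-1)}}_\D^{p-1}=(1-1/p)^{p-1}\ge1/e$, it follows that $A(\omega_1)\approx1/s$. Also $B(\omega_1)\le4$, because $1\le\omega_1\le4$ for $|z|>1/2$. By \eqref{e:factor},
\[
\|P_\HH\|_{L^p(\HH,\mu)}\le C_p\,s^{-1/p},\qquad\text{while}\qquad[\mu,\nu]_p\ge A(\omega_1)\gtrsim s^{-1}.
\]
Letting $s\to0$ shows that the exponent $1/p$ in \eqref{e:lower} cannot be increased, even with a constant depending on $p$.

\subsection{The unweighted norm}
If $\mu=1$, then $\omega_1=1$ and $\omega_2=|z|^{2-p}$. The constant $A(\omega_2)$ is finite exactly when $4/3<p<4$. In that range $B(\omega_2)\le4$ and $A(\omega_2)=\frac2{4-p}\big(\frac2{4-p'}\big)^{p-1}$. Both sides of Theorem \ref{t:main} are then comparable to $A(\omega_2)^{1/p}$, and
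\[
\|P_\HH\|_{L^p(\HH)}\approx(4-p)^{-1/p}(4-p')^{-1/p'}.
\]
This recovers the range in \cite{CZ} and the norm estimate in \cite[Section 4.2]{HW}.

\section{Remarks and Generalizations}

\paragraph{1}
The hypothesis \eqref{e:product} is needed only for the upper bound, where it allows Tonelli's theorem in \eqref{e:factor}. We make no claim about upper bounds for other weights.

\vskip 5pt
\paragraph{2}
The argument of Section \ref{s:lower} also applies to the unit ball of $\mathbb C^n$, where $1/K$ is a constant multiple of $(1-\av{z,w})^{n+1}$. The tent $\{z:|1-\av{z,\xi}|<r\}$ has volume comparable to $r^{n+1}$, and on it $|z-\xi|^2<2r$. The identity
\[
1-\av{z,w}=(1-\av{z,\xi})+(1-\av{\xi,w})-\av{z-\xi,w-\xi}
\]
writes $1-\av{z,w}$ as a sum of $n+2$ separated products, each bounded by $2r$ on the tent. The weighted norm of the projection is therefore at least a dimensional constant times the $(1/p)$th power of the Bekoll\'e--Bonami constant.

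\end{document}
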